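\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\starc}{\textsc{StarColor}}
\newcommand{\ext}{\textsc{Extend}}

\title{Acyclic Edge Coloring\\ through a Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a graph of maximum degree $\Delta\ge 2$ has an acyclic edge coloring with $\lceil(2+\sqrt2)(\Delta-1)\rceil$ colors. As $2+\sqrt2<3.42$, this implies the bound $\lceil 3.74(\Delta-1)\rceil+1$ of Giotis, Kirousis, Psaromiligkos and Thilikos. We show that \emph{every} acyclic edge coloring of the graph minus a vertex extends to the whole graph. The proof uses no probability, witness forests or generating functions. For constant $\Delta$ it yields a deterministic linear-time algorithm that never recolors an edge.
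\end{abstract}

\section{Introduction and the extension algorithm}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph with $m$ edges and maximum degree $\Delta$. A coloring of its edges is \emph{acyclic} if edges with a common endpoint have different colors and every cycle carries at least three colors. The fewest colors in such a coloring is the \emph{acyclic chromatic index} of $G$. Fiam\v{c}ik~\cite{Fi} and Alon, Sudakov and Zaks~\cite{ASZ} conjectured that $\Delta+2$ colors always suffice.

Esperet and Parreau~\cite{EP} obtained the bound $4(\Delta-1)$ by entropy compression, and Bernshteyn~\cite{Be} gave a short derivation of it from his Local Cut Lemma. Giotis et al.~\cite{GKPT} lowered the coefficient to $3.74$. They analyze a randomized procedure that repeatedly recolors bichromatic cycles. Their analysis involves witness forests, a validation algorithm, an estimate for dependent color choices \cite[Lemma~5]{GKPT}, and the asymptotics of a generating function. Fialho, de Lima and Procacci~\cite{FLP} and Kirousis, Livieratos and Singh~\cite{KLS} lowered the coefficient further, keeping this framework and this estimate (see Figure~\ref{fig:results}).

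\begin{figure}[h]
\centering
\begin{tabular}{|l|c|l|}\hline
Source & Coefficient of $\Delta-1$ & Method\\ \hline
\cite{EP}, \cite{Be} & $4$ & entropy compression, Local Cut Lemma\\ \hline
\cite{GKPT} & $3.74$ & ordered witness forests\\ \hline
\cite{FLP} & $3.569$ & ordered witness forests\\ \hline
\cite{KLS} & $3.142$ & unordered witness forests\\ \hline
This paper & $2+\sqrt2\approx 3.414$ & one vertex at a time, parity\\ \hline
\end{tabular}
\caption{Upper bounds on the acyclic chromatic index}\label{fig:results}
\end{figure}

In this work we color all the edges at a new vertex simultaneously and leave every other edge as it is. This is a problem about at most $\Delta$ edges. Each constraint involves just two of them, however long the cycle responsible for it. So we need an independent transversal in a small conflict graph, and we find one by counting modulo~$2$. Our aim is simplicity, and our coefficient is larger than that of~\cite{KLS}.

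The main theorem of Giotis et al.\ \cite[Theorem~2]{GKPT} is phrased algorithmically. For constant $\Delta$ and at least $3.74(\Delta-1)+1$ colors, it says that their procedure makes $n$ or more calls with probability exponentially small in $n$, once $n/\log n$ passes a threshold linear in $m$, and hence that an acyclic coloring exists. Theorem~\ref{thm:main} below gives both the coloring and the bound on the number of calls, with fewer colors. The latter bound is proved for our own procedure, not for theirs. Ours is deterministic and makes at most $m$ calls, so the corresponding probability is zero for all $n>m$.

Our tools come from the topological approach to independent transversals, due to Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Me1,Me2}. Lemma~\ref{lem:parity} is the homological form of their Hall-type theorem, proved as one proves Sperner's lemma. Lemma~\ref{lem:fill} adapts the usual deletion-and-link induction for independence complexes (cf.~\cite{Me2}). The closest earlier work in this direction is by Haxell and Wdowinski~\cite{HW}, who combine a bound on the maximum degree with a bound on the average degree in each block. What we add is the reduction of acyclic edge coloring to such a problem, and a weighting that handles its two kinds of conflict together. Everything we use is proved below, and no topology is assumed.

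\medskip
One color suffices when $\Delta\le1$, so let $\Delta\ge2$. Put $d=\Delta-1$, and suppose that there are $K\ge(2+\sqrt2)d$ colors. Fix a vertex $u$, an induced subgraph $H$ of $G-u$, and an acyclic coloring of $H$. Let $J$ be the set of neighbors of $u$ in $H$. For $v\in J$, let $S_v$ be the set of colors on the edges of $H$ at $v$. Then $|J|\le d+1$ and $|S_v|\le d$.

An \emph{option at $v\in J$} is a pair $(v,a)$, where $a$ is a color outside $S_v$. It stands for giving $uv$ the color $a$. For $I\subseteq J$, let $O_I$ be the set of options at the vertices of $I$. A \emph{transversal of $I$} is a subset of $O_I$ with exactly one option at each vertex of $I$.

\begin{definition}
Two options $(v,a)$ and $(v',b)$ with $v\ne v'$ are \emph{twins} if $a=b$. They are \emph{linked} if $a\ne b$ and $H$ has a path from $v$ to $v'$ that uses only the colors $a$ and $b$. They \emph{conflict} if they are twins or linked. A set of options is \emph{independent} if no two of them conflict.
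\end{definition}

\begin{lemma}\label{lem:extend}
Coloring the edges from $u$ to $J$ according to an independent transversal of $J$ keeps the coloring acyclic.
\end{lemma}
\begin{proof}
The coloring is proper at each $v\in J$ by the definition of an option, and at $u$ because no twins are chosen. A bichromatic cycle would have to pass through $u$, along two edges $uv$ and $uv'$. The rest of the cycle would link the options chosen at $v$ and $v'$.
\end{proof}

This suggests the algorithm in Figure~\ref{fig:alg}. We must show that its search always succeeds.

\begin{figure}[h]
\begin{framed}
\noindent\underline{\starc}
\begin{algorithmic}[1]
\For{each vertex $u$ that has an earlier neighbor, in a fixed order of $V$}
\State \ext$(u)$, with $H$ the colored subgraph induced by the vertices before $u$
\EndFor
\end{algorithmic}
\medskip
\noindent\underline{\ext$(u)$}
\begin{algorithmic}[1]
\State Go through the transversals of $J$ until an independent one is found.
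\State Color the edges from $u$ to $J$ accordingly.
\end{algorithmic}
\end{framed}
\caption{\textit{The extension algorithm}}\label{fig:alg}
\end{figure}

For an option $x$, let $\lambda(x)$ be the number of options linked to $x$. Let $N[x]$ consist of $x$ and all options that conflict with it.

\begin{lemma}\label{lem:degrees}
Every option $x$ satisfies $\lambda(x)\le d$ and $|N[x]|\le 2d$. Moreover, for each $v\in J$,
\[
\sum_{x\in O_{\{v\}}}\lambda(x)\le d^2 .
\]
\end{lemma}
\begin{proof}
Suppose that a path $P$ links $x=(v,a)$ to $(v',b)$. The edges colored $a$ or $b$ form a subgraph of maximum degree at most $2$, in which $v$ misses $a$ and $v'$ misses $b$. So $P$ is a whole component of this subgraph, and $v'$ is determined by $v,a,b$. Also, $P$ starts with the color $b$ and ends with the color $a$. In particular $b\in S_v$, $a\in S_{v'}$, and the first two edges of $P$ are colored $b$ and $a$.

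Since $b\in S_v$, we get $\lambda(x)\le d$. The option $x$ and its twins number at most $|J|\le d+1$. If $\lambda(x)>0$ they number at most $d$, because $(v',a)$ is then not an option. Hence $|N[x]|\le\max\{d+1,2d\}=2d$.

Finally, the first two edges of $P$ determine $a$ and $b$, and therefore both options. At most $d\cdot d$ paths of $H$ with two edges start at $v$, which gives the bound on the sum.
\end{proof}

\section{A Bound on the Number of Colors}\label{sec:bound}

Give each option $x$ the positive weight
\[
w(x)=2\sqrt2\,d-\lambda(x),
\]
and write $w(U)$ for the total weight of a set $U$ of options. Put $W=(1+\sqrt2)^2d^2$. There are at least $K-d\ge(1+\sqrt2)d$ options at each $v\in J$, so Lemma~\ref{lem:degrees} gives
\begin{equation}\label{eq:block}
w(O_{\{v\}})\ \ge\ 2\sqrt2\,(1+\sqrt2)\,d^2-d^2\ =\ W .
\end{equation}

A \emph{$k$-chain on $U$} is a formal sum, with coefficients modulo $2$, of independent $k$-element subsets of $U$. Its \emph{boundary} is defined by linearity from
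\[
\partial\sigma=\sum_{x\in\sigma}(\sigma\setminus\{x\}),\qquad \partial\varnothing=0 .
\]
We have $\partial\partial=0$, since every term arises twice. A chain $z$ is \emph{closed} if $\partial z=0$.

If a chain $c$ uses no option of $N[y]$, let $y*c$ be the chain obtained by adding $y$ to each of its sets. Then
\begin{equation}\label{eq:cone}
\partial(y*c)=c+y*\partial c .
\end{equation}
For any option $y$, we can split a chain $z$ by separating the sets that contain $y$ from the others. This gives $z=y*z'+z''$, where $z'$ avoids $N[y]$ and $z''$ avoids $y$. If $z$ is closed, then the terms of $\partial z$ without $y$ sum to zero, so
\begin{equation}\label{eq:split}
z'=\partial z'',\qquad\text{and in particular $z'$ is closed.}
\end{equation}

\begin{lemma}\label{lem:fill}
Let $k\ge0$, and let $U$ be a set of options with $w(U)>kW$. Then every closed $k$-chain on $U$ is the boundary of a $(k+1)$-chain on $U$.
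\end{lemma}
\begin{proof}
We use induction on $k$. The set $U$ is nonempty, as $w(U)>0$. If $k=0$, the only nonzero $0$-chain is $\varnothing$, which equals $\partial\{x\}$ for any $x\in U$. So let $k\ge1$.

Choose $x\in U$ with $\delta=\lambda(x)$ as small as possible. List the options of $U$ that conflict with $x$ as $y_1,\dots,y_p$, \emph{putting those linked to $x$ before its twins}. Let $U_i=U\setminus\{y_1,\dots,y_i\}$, so that $U_0=U$. We remove $y_1,\dots,y_p$ from the given chain in turn, by adding boundaries of chains on $U$.

Suppose that we have reached a closed $k$-chain $z$ on $U_{i-1}$, and let $y=y_i$. Split $z=y*z'+z''$. By~\eqref{eq:split}, $z'$ is a closed $(k-1)$-chain on
\[
U'=U_{i-1}\setminus N[y].
\]
Each $y_j$ with $j<i$ is linked to $x$ or is a twin of $x$. In the second case $y$ is also a twin of $x$, by our ordering, and so $y_j\in N[y]$. Thus every option of $U\setminus U'$ lies in $N[y]$ or is linked to $x$. There are at most $2d+\delta$ such options, by Lemma~\ref{lem:degrees}. Each has weight at most $2\sqrt2\,d-\delta$, by the choice of $x$. The inequality of arithmetic and geometric means now gives
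\begin{equation}\label{eq:loss}
w(U\setminus U')\ \le\ (2d+\delta)(2\sqrt2\,d-\delta)\ \le\ (d+\sqrt2\,d)^2\ =\ W .
\end{equation}
Hence $w(U')>(k-1)W$, and by induction $z'=\partial c$ for some $k$-chain $c$ on $U'$. By~\eqref{eq:cone},
\[
z+\partial(y*c)=z''+c ,
\]
and this is a closed $k$-chain on $U_i$.

After $p$ steps we have a closed chain $z$ on $U_p$, where no option conflicts with $x$. Split $z=x*z'+z''$. Now $z''$ avoids $N[x]$, so $x*z''$ is a chain on $U$. By \eqref{eq:cone} and~\eqref{eq:split}, its boundary is $z''+x*z'=z$. The original chain differs from $z$ by a sum of boundaries of chains on $U$, so it too is such a boundary.
\end{proof}

\begin{remark}
The weights express a trade-off. When $\delta$ is small, each step discards few options. When $\delta$ is large, it may discard more, but all of them are light.
\end{remark}

\subsection{Parity analysis of the transversals}

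\begin{lemma}\label{lem:parity}
The set $J$ has an independent transversal.
\end{lemma}
\begin{proof}
By induction on $|I|$, we construct for every $I\subseteq J$ an $|I|$-chain $c_I$ on $O_I$ such that
\begin{equation}\label{eq:faces}
\partial c_I=\sum_{v\in I}c_{I\setminus\{v\}} .
\end{equation}
Let $c_\varnothing$ be the $0$-chain whose only term is the empty set. For $I\neq\varnothing$, the right side of~\eqref{eq:faces} is an $(|I|-1)$-chain on $O_I$. It is closed, because its boundary is a sum in which each $c_{I\setminus\{v,v'\}}$ with $v\ne v'$ occurs twice. By~\eqref{eq:block} we have $w(O_I)\ge|I|W>(|I|-1)W$, so Lemma~\ref{lem:fill} supplies $c_I$.

Let $t(I)$ be the number of terms of $c_I$ that are transversals of $I$. We show that $t(I)$ is odd, starting from $t(\varnothing)=1$. Fix $v\in I$, and count modulo $2$ the transversals of $I\setminus\{v\}$ on both sides of~\eqref{eq:faces}.

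A term $\sigma$ of $c_I$ contributes to the left side only if it consists of such a transversal and one further option. If that option is at $v$, then $\sigma$ is a transversal of $I$ and contributes once. Otherwise $\sigma$ has two options at the same vertex and contributes twice. So the count on the left is $t(I)$ modulo~$2$.

On the right, a chain $c_{I\setminus\{v'\}}$ with $v'\ne v$ uses no option at $v'$ and contributes nothing. So the count there is $t(I\setminus\{v\})$, which is odd by induction.

In particular $t(J)\ne0$, and every term of $c_J$ is independent.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ have $m$ edges and maximum degree $\Delta\ge2$, and suppose that $K\ge(2+\sqrt2)(\Delta-1)$ colors are available.
\begin{enumerate}
\item[(a)] For every vertex $u$, every acyclic edge coloring of $G-u$ extends to one of $G$.
\item[(b)] \starc{} produces an acyclic edge coloring of $G$ with at most $m$ calls of \ext. For constant $\Delta$ it can be run in time $O(|V|+m)$.
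\end{enumerate}
In particular, the acyclic chromatic index of $G$ is at most
\[
\lceil(2+\sqrt2)(\Delta-1)\rceil\ <\ 3.74(\Delta-1)+1 .
\]
\end{theorem}
\begin{proof}
Part (a) is Lemmas \ref{lem:extend} and~\ref{lem:parity} with $H=G-u$. By the same lemmas, every call of \ext{} succeeds and keeps the coloring acyclic. Each call colors at least one new edge, so there are at most $m$ calls.

For the running time, use only $K=\lceil(2+\sqrt2)(\Delta-1)\rceil$ colors. For each pair of colors $a\ne b$, the edges colored $a$ or $b$ partition $V$ into paths, some of them single vertices. At each end of such a path, store its other end. Giving an edge the color $a$ joins two of these paths for each $b\ne a$, so it changes $O(K)$ entries. Whether two options are linked can be read from one entry. A call of \ext{} examines at most $K^\Delta$ transversals, and so takes time $O(\Delta^2K^\Delta)$, which is constant.
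\end{proof}

\section{Discussion}\label{sec:discussion}

The palette enters the existence proof only through the number of options at each vertex. The same proof therefore works when every edge has its own list of at least $(2+\sqrt2)(\Delta-1)$ colors. The weights need little tuning: taking $w(x)=2d-\lambda(x)$ and $W=4d^2$ in \eqref{eq:block} and~\eqref{eq:loss} already shows that $K\ge3.5(\Delta-1)$ is enough.

The argument ignores the lengths of cycles, so it does not give the refinements for large girth found in~\cite{EP,GKPT}. Also, the cost of a call of \ext{} is exponential in $\Delta$. We leave open whether the transversal of Lemma~\ref{lem:parity} can be found in time polynomial in $\Delta$, and how few colors suffice for the extension property in Theorem~\ref{thm:main}(a).

\end{document}
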